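\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\setenumerate{label=(\alph*), ref=(\alph*)}

\begin{document}
\title{A note on sharp bounds for fierce ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
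\maketitle

\section{Introduction}
Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$, and $\ell\neq p$ is a prime. Consider a normal connected $k$-variety $X$ of dimension $d\geq 1$, a divisorial valuation $v$ of $k(X)$ with no centre on $X$, and a continuous representation $\rho:\pi_1(X)\to\GL_r(\bar\F_\ell)$.

Let $\bar X$ be a normal compactification of $X$, and $\Delta$ an effective Cartier divisor supported in the boundary. As in \cite[Defn.~3.6]{EK12}, $\rho$ has \emph{ramification bounded by $\Delta$} if $\Sw(\varphi^*\rho)\leq\varphi^*\Delta$ for every morphism $\varphi:\bar C\to\bar X$ from a smooth connected projective curve whose image meets $X$. For an integer $N\geq1$, it has \emph{ramification bounded by $N$ along $v$} if this holds for some $\bar X$ on which $v$ is given by a boundary divisor $D_0$, and some $\Delta$ of multiplicity at most $N$ along $D_0$.

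Choose a prime divisor $E_0$ above $D_0$ in the normalization of $\bar X$ in the Galois cover defined by $\rho$. The \emph{fierce ramification index} $f$ is the inseparable degree of $k(E_0)/k(D_0)$. We also consider the least power $q$ of $p$ such that the $q$-th power of every element of $k(E_0)$ is separable over $k(D_0)$. Both numbers depend only on $\rho$ and $v$. A function field $\kappa$ in $d-1$ variables over $k$ satisfies $[\kappa^{1/q}:\kappa]=q^{d-1}$, so
\begin{equation}\label{eq:fq}
f\leq q^{d-1},\qquad\text{or equivalently}\qquad f\leq (fq)^{(d-1)/d}.
\end{equation}

Answering a question of Deligne, Esnault, Kindler and Srinivas showed that $f$ is bounded in terms of $p,\ell,r,N$ (\cite[Thm.~1]{EKS18}). Their proof estimates the order of the whole wild inertia group. It gives a bound exponential in $N$, through a factor $p^{N'}$ with $N'=\ell rJ(r)N$, where $J(r)$ is the Jordan constant.\footnote{In the last formula of \cite[Rmk.~3]{EKS18} the factor $N$ has slipped out of the exponent. By Theorem~\ref{thm:main}(b), no bound linear in $N$ holds if $r(d-1)>d$.} The same estimate is used in \cite{ES21}, and we know of no better one in the literature. Here we determine the true order of growth in $N$, in every rank and every dimension.

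\begin{Theorem}\label{thm:main}
Let $X$, $d$ and $v$ be as above.
\begin{enumerate}
\item If $\rho$ has rank $r$ and ramification bounded by $N$ along $v$, then
\[ fq\leq(81\,pN)^r\qquad\text{and}\qquad f\leq(81\,pN)^{r(d-1)/d}.\]
\item If $X$ is affine, there is a constant $c=c(X,v)>0$ such that, for all $r,N\geq1$, some $\rho$ of rank $r$ with ramification bounded by $N$ along $v$ has
\[ f\geq c\,(cN/r)^{r(d-1)/d}.\]
\end{enumerate}
\end{Theorem}

So on every affine $X$, and along every $v$, the largest fierce ramification index in rank $r$ is $N^{r(d-1)/d}$ up to factors independent of $N$. If inertia acts through an abelian group, we find the best bound exactly. For an integer $s\geq0$, let $\lambda(s)$ be the least integer $n\geq0$ with $s<p^n$, and put
\[\Lambda(r,N)=\max\{\lambda(s_1)+\dots+\lambda(s_r)\ :\ s_i\in\Z_{\geq0},\ s_1+\dots+s_r\leq N\}.\]

\begin{Theorem}\label{thm:abelian}
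Suppose that $\rho$ has rank $r$ and ramification bounded by $N$ along $v$, and that the inertia group at $v$ has abelian image. Then
\[ f\leq p^{\lfloor \Lambda(r,N)(d-1)/d\rfloor}.\]
For all $p,d,r,N$, equality holds along the hyperplane $H_\infty=\P^d\setminus\A^d$ for a sum of $r$ characters of $\pi_1(\A^d)$ with ramification bounded by $NH_\infty$.
\end{Theorem}

In particular the optimal bound in rank one is $p^{\lfloor\lambda(N)(d-1)/d\rfloor}$. For non-abelian inertia we do not determine the optimal constant in Theorem~\ref{thm:main}.

The proofs have two local parts. In Section~\ref{sec:upper} we bound the product $fq$, for an arbitrary residue field, by approximating high $p$-th powers by traces. In Section~\ref{sec:lower} we construct abelian extensions of small conductor whose ramification index is about the $d$-th root of the degree. Section~\ref{sec:global} deduces the theorems, using Hu's comparison \cite{Hu19} between conductors on curves and the conductor of Abbes and Saito.

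The use of Jordan's theorem is borrowed from \cite{EKS18}. The Taylor expansions of Section~\ref{sec:lower} follow the idea of \cite{AS02} that ramification is measured by the polydiscs over which a cover splits. Cyclic extensions with a prescribed modular purely inseparable residue extension were constructed in \cite{Sri24}, also one Witt component at a time. Fierce cyclic extensions in mixed characteristic are studied in \cite{Wew11}.

\section{Local arguments: upper bounds}\label{sec:upper}
In this section $K$ is a complete discretely valued field of characteristic $p$ with arbitrary residue field, normalized valuation $v_K$ and absolute Galois group $G_K$. For a finite extension we denote the ramification index by $e$, and define $f$ and $q$ from the residue extension as above. Slopes and Swan conductors refer to the logarithmic filtration of Abbes and Saito. We use the following facts.
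\begin{itemize}
\item[(R1)] A continuous $\bar\F_\ell$-representation of $G_K$ has a $G_K$-stable slope decomposition, and $\Sw$ is the sum of the slopes, with multiplicities. It depends only on the action of wild inertia, vanishes exactly when this action is trivial, is additive in exact sequences, and is unchanged by finite unramified extensions. On restriction to a finite separable extension $K'$, the largest slope is multiplied by at most $e(K'/K)$. See \cite[Prop.~3.15]{AS02} and \cite[\S3]{Hu19}.
\item[(R2)] A character $\chi:G_K\to\Z/p^n$ has integral Swan conductor, and $\Sw(\chi)\leq s$ if and only if $\chi$ is defined by an equation $Fy-y=a$, with $a=(a_0,\dots,a_{n-1})\in W_n(K)$ and $p^{n-1-j}v_K(a_j)\geq-s$ for all $j$. See \cite[Thm.~3.2]{Kat89} together with \cite[Cor.~9.12]{AS09} or \cite[Thm.~1.3]{KS19}.
\end{itemize}
We write character groups multiplicatively. Truncating $a$ in (R2) gives $\Sw(\chi^p)\leq\Sw(\chi)/p$. Say that a finite Galois extension has \emph{no unramified part} if its Galois group equals its inertia group. Every character of order $p$ of such a group has Swan conductor at least $1$. Hence every character $\chi$ of $p$-power order satisfies
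\begin{equation}\label{eq:order}
\ord(\chi)\leq p^{\lambda(\Sw(\chi))}\leq\max\{1,\,p\Sw(\chi)\}.
\end{equation}

\begin{Proposition}\label{prop:trace}
Let $L/K$ be an abelian $p$-extension with no unramified part and with group $A\neq1$. Write the character group $\hat A$ as a direct product of cyclic groups $\langle\chi_i\rangle$ of orders $p^{n_i}>1$, and put
\[h=\max_i\big(\lambda(\Sw(\chi_i))-n_i\big),\qquad Q=p^h e.\]
Then $\alpha^Q\in K^\times(1+\mathfrak m_L)$ for every $\alpha\in L^\times$. In particular $fq\leq p^h|A|$.
\end{Proposition}
\begin{proof}
By \eqref{eq:order} we have $h\geq0$, so $Q\geq1$ is a power of $p$. It is strictly larger than
\[\nu=e\max_i\,\Sw(\chi_i)/p^{n_i}.\]
By (R2), $\chi_i$ is defined by an equation $Fy_i=y_i+a_i$ with $y_i=(y_{ij})_j\in W_{n_i}(L)$ and $v_L(a_{ij})\geq-p^{j+1}\nu$. Put $\mu=\max_{i,j}(-v_L(y_{ij})/p^j)$. The polynomials defining Witt addition are isobaric, so $p\mu\leq\max\{\mu,p\nu\}$. Therefore
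\begin{equation}\label{eq:y}
v_L(y_{ij})\geq-p^j\nu.
\end{equation}

Let $\sigma_i\in A$ send $y_i$ to $y_i+(1,0,\dots,0)$ and fix the other $y_{i'}$. Put $D_i=\sigma_i-1$ and $M_i=p^{n_i}-1$. In multi-index notation, $\Tr_{L/K}=D^M$. Consider
\[b=\prod_{i,j}y_{ij}^{p-1}.\]
Adjoining the $y_{ij}$ one at a time gives a tower of Artin--Schreier extensions, and $\sum_{x\in\F_p}(Y+x)^{p-1}=-1$. So $D^Mb=\pm1$ by transitivity of the trace.

Give $y_{ij}$ the weight $p^j$. Then $D_iy_{ij}$ is a polynomial over $\F_p$ in the components of $y_i$ whose monomials have weight less than $p^j$. Hence each $D_i$ lowers the weight of a polynomial in the $y$'s by at least one. As $b$ has weight $|M|$, we obtain from \eqref{eq:y}
\[v_L(D^{M-m}b)\geq-|m|\nu\qquad(0\leq m\leq M).\]
On the other hand $A$ is its own wild inertia group, so $v_L(D_i\alpha)\geq v_L(\alpha)+1$ for all $\alpha\in L$. Since $D^m(\alpha^Q)=(D^m\alpha)^Q$, it follows that
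\[v_L(D^m(\alpha^Q))\geq v_L(\alpha^Q)+|m|Q.\]
Iterating the rule $D_i(xx')=D_i(x)x'+\sigma_i(x)D_i(x')$ gives
\[\Tr_{L/K}(b\alpha^Q)=\sum_{0\leq m\leq M}\binom Mm\,\sigma^m(D^{M-m}b)\cdot D^m(\alpha^Q).\]
The term $m=0$ is $\pm\alpha^Q$. All other terms have larger valuation, because $Q>\nu$. This proves the first assertion. Applied to units it gives $q\leq Q$, so $fq\leq p^hef=p^h|A|$.
\end{proof}

Now let $\rho:G_K\to\GL_r(\bar\F_\ell)$ be continuous with $\Sw(\rho)\leq N$, and let $L$ be the fixed field of its kernel. We want to bound $fq$ for $L/K$. After a finite unramified extension of $K$ we may assume that $L/K$ has no unramified part. We write $I=\Gal(L/K)$.

\begin{Corollary}\label{cor:abelian}
If $I$ is abelian, then $fq\leq p^{\Lambda(r,N)}$.
\end{Corollary}
\begin{proof}
Write $I=A\times H$, with $A$ a $p$-group and $p\nmid|H|$. The fields $L$ and $L^H$ have the same residue field, so we may assume $A\neq1$ and apply Proposition~\ref{prop:trace} to $L^H/K$. Let $\psi_1,\dots,\psi_r$ be the $p$-parts of the Jordan--H\"older factors of $\rho$. They generate $\hat A$, as $\ell\neq p$, and their Swan conductors $s_i$ have sum at most $N$. By \eqref{eq:order} they define a surjection
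\[\Gamma=\bigoplus_{i=1}^r\Z/p^{\lambda(s_i)}\longrightarrow\hat A,\]
with kernel $\Gamma_0$, say. Let $\chi$ be a character $\chi_i$ at which $h$ is attained, and let $x\in\Gamma$ be a preimage of $\chi$, of order $p^n$. The $i$-th coordinate of $x$ is divisible by $p^{\max\{0,\lambda(s_i)-n\}}$, so the corresponding power of $\psi_i$ has Swan conductor less than $p^n$. Thus $\lambda(\Sw(\chi))\leq n$, and
\[|\Gamma_0|\geq|\Gamma_0\cap\langle x\rangle|=p^n/\ord(\chi)\geq p^h.\]
We conclude that $fq\leq p^h|A|\leq|\Gamma|\leq p^{\Lambda(r,N)}$.
\end{proof}

Let $J_r$ be the least number such that every finite \emph{solvable} subgroup of $\GL_r(\mathbb C)$ has a normal abelian subgroup of index at most $J_r$. Dornhoff \cite{Dor70} proved $J_r\leq2^{4r/3-1}3^{10r/9-1/3}$. In particular $J_r\leq9^r$.

\begin{Proposition}\label{prop:general}
For arbitrary $I$ one has $fq\leq J_r^2(pN)^r\leq(81\,pN)^r$.
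\end{Proposition}
\begin{proof}
The wild inertia group $P$ is a normal $p$-subgroup of $I$ with cyclic quotient, so $I$ is solvable.

\begin{Claim}
There is a normal abelian subgroup $B\subseteq I$ of index at most $J_r$.
\end{Claim}
\begin{proof}
As $\ell\neq p$, the Brauer character of $\rho|_P$ is a faithful complex character of degree $r$. It is $I$-invariant, so it is a sum of $I$-orbits of irreducible characters. As $I/P$ is cyclic, an irreducible character of $P$ extends to its stabilizer in $I$ (\cite[Cor.~11.22]{Isa76}). Inducing the extension to $I$ gives a character which restricts to the sum over the orbit. So there is a representation $\rho':I\to\GL_r(\mathbb C)$ which is faithful on $P$. Let $B$ be the preimage of a normal abelian subgroup of $\rho'(I)$ of index at most $J_r$. Then $[B,B]\subseteq P\cap\ker\rho'=1$.
\end{proof}

Write $B=A\times H$, with $A$ a $p$-group and $p\nmid|H|$. The group $A$ is normal in $I$.

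\begin{Claim}\label{claim:order}
If a character $\psi$ of $A$ occurs in $\rho$ with multiplicity $\delta_\psi\geq1$, then $\ord(\psi)\leq\max\{\delta_\psi,pN\}$.
\end{Claim}
\begin{proof}
Choose a Jordan--H\"older factor $V$ of $\rho$ whose $\psi$-eigenspace $V_\psi$ is non-zero, and put $\delta=\dim V_\psi\leq\delta_\psi$. Let $I_\psi\subseteq I$ be the stabilizer of $\psi$. Then $\dim V=[I:I_\psi]\delta$. Being irreducible, $V$ has a single slope, which is at most $N/\dim V$. By (R1), its slopes over $L^{I_\psi}$ are at most $N/\delta$. Hence the character $\det V_\psi$ of $I_\psi$ has Swan conductor at most $N/\delta$. Its $p$-part restricts to $\psi^\delta$ on $A$. So \eqref{eq:order} gives $\ord(\psi^\delta)\leq\max\{1,pN/\delta\}$, and the claim follows.
\end{proof}

Let $e_1,f_1$ be the invariants of $L^B/K$, and $f',q'$ those of $L^H/L^B$. Then $f=f_1f'$, $q\leq f_1q'$ and $e_1f_1\leq J_r$. It is therefore enough to prove
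\[f'q'\leq e_1(pN)^r.\]
We may assume $A\neq1$, and apply Proposition~\ref{prop:trace} to $L^H/L^B$. Let $h$ be attained at $\chi_1$. All slopes of $\rho$ over $L^B$ are at most $e_1N$, so $\Sw(\chi_1)\leq e_1N$, and
\[f'q'\leq pe_1N\cdot|A|/\ord(\chi_1).\]
It remains to see that $|A|/\ord(\chi_1)\leq(pN)^{r-1}$. The characters $\psi$ of Claim~\ref{claim:order} generate $\hat A$, and $\sum\delta_\psi=r$. If all $\delta_\psi$ equal $1$, then $\hat A$ has at most $r$ cyclic factors, each of order at most $pN$, and we are done. Otherwise we use $\max\{\delta,pN\}\leq(pN)^{\delta-1}$ for $\delta\geq2$, which gives $|A|\leq\prod\ord(\psi)\leq(pN)^{r-1}$.
\end{proof}

\section{Local arguments: extremal extensions}\label{sec:lower}
Now $K$ is the completion of $k(u_1,\dots,u_d)$ for the valuation $v=-\deg$, and $t=1/u_1$. We extend $v$ to the completion $\Omega$ of an algebraic closure of $K$. Its valuation ring is $\cO$, its residue field is $\kappa$, and a bar denotes reduction.

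Let $\cW_n$ be the subgroup of $W_n(k[u_1,\dots,u_d])$ consisting of the vectors $a=(a_0,\dots,a_{n-1})$ in which $a_j$ is a form of degree $p^j$, possibly zero. A \emph{root} of $a$ is a solution $y\in W_n(K^{\rm sep})$ of $Fy-y=a$.

\begin{Proposition}\label{prop:extremal}
Let $n_1,\dots,n_r$ be positive integers with sum $\Lambda$. There are $a^{(i)}\in\cW_{n_i}$ whose roots generate an extension of $K$ of degree $p^\Lambda$, with purely inseparable residue extension and with $e\leq p^{\lceil\Lambda/d\rceil}$.
\end{Proposition}

We shall choose the components one at a time, so that each block of $d$ steps has the same effect on initial forms as extracting all $p$-th roots. We first fix some notation. Below, $L$ is a finite separable extension of $K$.

\begin{itemize}
\item Let $\tilde L$ be the fraction field of the graded ring of $L$ for the valuation filtration, and let $\tilde g\in\tilde L$ be the initial form of $g\in L^\times$. Thus $\tilde L$ is the field of rational functions, over the residue field of $L$, in the initial form of a uniformizer. One has $[\tilde L:\tilde K]=[L:K]$ and $[\tilde L:\tilde L^p]=[L:L^p]=p^d$.

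\item A \emph{frame} of $L$ is a tuple $w\in(L^\times)^d$ such that $\tilde w_1,\dots,\tilde w_d$ is a $p$-basis of $\tilde L$. For every $j\geq1$, each $g\in L$ then has a unique expansion
\begin{equation}\label{eq:expansion}
g=\sum_{0\leq\beta_i<p^j}h_\beta^{p^j}w^\beta,\qquad h_\beta\in L,
\end{equation}
and $v(g)$ is the least valuation of a term. Let $\partial_i$ be the derivation $w_i\,\partial/\partial w_i$. It multiplies the term of index $\beta$ by $\beta_i$. Taking $j=1$, we see two things. If $v(\partial_ig)>v(g)$ for all $i$, then $\tilde g=\tilde h^p$ for some $h\in L$. If $g\neq0$ and $v(\partial_ig)=v(g)$, then replacing $w_i$ by $g$ gives another frame.

\item For $\xi\in\Omega[[T]]=\Omega[[T_1,\dots,T_d]]$, let $v(\xi)\geq-\infty$ be the infimum of the valuations of the coefficients. We call $Z_1,\dots,Z_d\in\cO[[T]]$ \emph{coordinates} if they have no constant terms and the matrix of their linear parts is in $\GL_d(\cO)$. Then $\cO[[T]]=\cO[[Z]]$, and $v(\xi)$ can be read off from the expansion in $Z$ as well.

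\item For an integer $s\geq1$, let $\tau_s:K^{\rm sep}\to\Omega[[T]]$ be the $k$-algebra homomorphism which is the identity modulo $T$ and satisfies
\[\tau_s(u_i)=u_i(1+t^sT_i).\]
It extends from $k(u_1,\dots,u_d)$ to $K$ by continuity, and then uniquely to $K^{\rm sep}$ by Hensel's lemma.
\end{itemize}

\begin{Definition}\label{def:radii}
The field $L$ has \emph{radii $\eps_1\geq\dots\geq\eps_d>0$ at level $s$} if there are a frame $w$, coordinates $Z$ and constants $c_i\in\Omega$ such that
\[\tau_s(w_i)=w_i(1+c_iZ_i),\qquad v(c_i)=\eps_i.\]
\end{Definition}

For instance $K$ has radii $s,\dots,s$ at level $s$. The substitution $T\mapsto t^{s'-s}T$ shows that raising the level from $s$ to $s'$ adds $s'-s$ to all the radii.

\begin{Lemma}\label{lem:taylor}
In the situation of Definition~\ref{def:radii}, let $g\in L$ and write $\tau_s(g)=\sum_\gamma g_\gamma c^\gamma Z^\gamma$. The linear part is $\sum_i(\partial_ig)c_iZ_i$. One has $v(g_\gamma)\geq v(g)$ for all $\gamma$, and $v(g_\gamma)\geq v(\partial_ig)$ if $p\nmid\gamma_i$.
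\end{Lemma}
\begin{proof}
Use \eqref{eq:expansion} with $p^j>|\gamma|$. The series $\tau_s(h_\beta)^{p^j}$ is constant modulo terms of degree at least $p^j$, so $g_\gamma=\sum_\beta\binom\beta\gamma h_\beta^{p^j}w^\beta$. If $p\nmid\gamma_i$, the binomial coefficient vanishes modulo $p$ whenever $p\mid\beta_i$.
\end{proof}

The linear form $\omega_a$ in the next lemma is, up to normalization, the refined Swan conductor of \cite{Kat89}.

\begin{Lemma}\label{lem:witt}
Let $a\in\cW_n$ and $s=p^{n-1}$.
\begin{enumerate}
\item The Witt vector $\tau_s(a)-a$ lies in $W_n(\cO[[T]])$ and reduces to $(0,\dots,0,\omega_a)$, where $\omega_a$ is the reduction of
\[t^s\sum_{j=0}^{n-1}a_j^{p^{n-1-j}-1}\sum_{i=1}^du_i\frac{\partial a_j}{\partial u_i}\,T_i.\]
The map $a\mapsto\omega_a$ is additive, and $\omega_a(1,\dots,1)=(\overline{ta_0})^s$.
\item If $y$ is a root of $a$, then $\tau_s(y)-y\in W_n(\cO[[T]])$. In particular $v(\tau_s(y_j))>-\infty$ for all $j$.
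\end{enumerate}
\end{Lemma}
\begin{proof}
The $j$-th component of $\tau_s(a)-a$ is a polynomial in $u$ and $t^sT$. It is homogeneous of degree $p^j$ in $u$ and vanishes at $T=0$. So the coefficient of $T^\gamma$, $\gamma\neq0$, has valuation at least $s|\gamma|-p^j$. This number is $0$ if $j=n-1$ and $|\gamma|=1$, and is positive otherwise. Differentiating the last ghost component for universal Witt vectors shows that the last component of $a'-a$ has differential $\sum_ja_j^{p^{n-1-j}-1}da'_j$ at $a'=a$. This gives the formula for $\omega_a$. Additivity follows from that of $a\mapsto\tau_s(a)-a$, and the value at $(1,\dots,1)$ from Euler's identity.

For (b), note that $\tau_s(y)-y$ is the unique solution of $F\xi-\xi=\tau_s(a)-a$ which vanishes at $T=0$. It is therefore the $T$-adically convergent sum $-\sum_{j\geq0}F^j(\tau_s(a)-a)$.
\end{proof}

The next lemma is one step of the construction.

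\begin{Lemma}\label{lem:step}
Let $s=p^{n-1}$ and $m\geq0$. Suppose that $L$ has radii $\eps_1,\dots,\eps_d$ at level $s$, with
\[s/p^{m+1}<\eps_1\leq p\,\eps_d.\]
If $n\geq2$, suppose given $(a_0,\dots,a_{n-2})\in\cW_{n-1}$ and $b^{(1)},\dots,b^{(m)}\in\cW_n$, all with roots over $L$, such that $a_0,b^{(1)}_0,\dots,b^{(m)}_0$ are linearly independent over $\F_p$.

Then there is a form $a_{n-1}$ of degree $s$ with the following property. If $L'$ is generated over $L$ by a root of $a=(a_0,\dots,a_{n-1})$, then $\tilde L'/\tilde L$ is purely inseparable of degree $p$, and $L'$ has radii $\eps_2,\dots,\eps_d,\eps_1/p$ at level $s$.
\end{Lemma}
\begin{proof}
Fix $w,Z,c$ as in Definition~\ref{def:radii}. For any choice of $a_{n-1}$, a root $y$ of $a$ has $y_0,\dots,y_{n-2}\in L$ and $y_{n-1}^p-y_{n-1}\in L$. We choose $z\in y_{n-1}+L$ such that $g=z^p-z$ satisfies either $v(g)\geq0$, or $v(\partial_ig)=v(g)$ for some $i$. This is possible because $v$ is discrete on $L$: if neither condition holds, then $\tilde g=\tilde h^p$ with $h\in L$, and replacing $z$ by $z-h$ increases $v(g)$.

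\begin{Claim}\label{claim:lower}
For some choice of $a_{n-1}$ one has $v(g)\leq-\eps_1$.
\end{Claim}
\begin{proof}
Let $\theta:K^{\rm sep}\to\Omega[[Z_1]]$ be $\tau_s$ followed by setting $Z_2=\dots=Z_d=0$. Let $R\subseteq\Omega[[Z_1]]$ be the ring of series whose coefficients tend to $0$. Lemma~\ref{lem:taylor} shows that $\theta(L)\subseteq R$.

Let $U_i\in\kappa[[Z_1]]$ be the reduction of $T_i|_{Z_2=\dots=Z_d=0}$. By Lemma~\ref{lem:taylor} applied to $u_i$, the coefficient of $Z_1^j$ in $t^sT_i$ has valuation at least $j\eps_1$. So $U_i$ is a polynomial of degree at most $s/\eps_1<p^{m+1}$. Let $\pi_j\in\kappa^d$ be the coefficient of $Z_1^{p^j}$ in $U=(U_1,\dots,U_d)$. Since the $Z_i$ are coordinates, $\pi_0\neq0$. For $b\in\cW_n$ put
\[\Psi(b)=\sum_{j=0}^m\omega_b(\pi_j)^{1/p^j}\in\kappa.\]
The map $\Psi$ is additive.

We first show that $\Psi(b)=0$ if $b$ has a root $y'$ with $\theta(y')\in W_n(R)$. By Lemma~\ref{lem:witt}, $\theta(y')-y'$ then reduces to a vector $\xi$ of \emph{polynomials} without constant term, and $F\xi-\xi=(0,\dots,0,\omega_b(U))$. This forces successively $\xi_0=\dots=\xi_{n-2}=0$, and then $\omega_b(U)=\xi_{n-1}^p-\xi_{n-1}$. Let $x_j$ be the coefficient of $Z_1^{p^j}$ in $\xi_{n-1}$, and $x_{-1}=0$. Then $\omega_b(\pi_j)=x_{j-1}^p-x_j$. As $\pi_j=0$ for $j>m$, the sum defining $\Psi(b)$ may be taken over all $j\geq0$, and it telescopes to $0$.

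Suppose now that $v(g)>-\eps_1$ for every choice of $a_{n-1}$. By Lemma~\ref{lem:taylor}, $\theta(g)-g\in R$ has positive valuation. Hence $\theta(z)-z=-\sum_{j\geq0}(\theta(g)-g)^{p^j}$ lies in $R$, and so $\theta(y)\in W_n(R)$. Thus $\Psi(a)=0$ for every choice. Taking differences, $\Psi$ vanishes on all $b=(0,\dots,0,b_{n-1})\in\cW_n$. For these vectors $\omega_b$ is $k$-linear in $b_{n-1}$. Multiplying $b_{n-1}$ by all elements of the infinite field $k$, we see that
\[\omega_b(\pi_j)=0\qquad\text{for all such $b$ and all $j$.}\]

If $n=1$, we take $b=(u_i)$ for each $i$ and get $\pi_0=0$, a contradiction. If $n\geq2$, then $p\mid s$, and $b_{n-1}=u_1^{s-1}u_i$ gives $\omega_b=\overline{tu_i}\,(T_i-T_1)$. So $\pi_j=(\zeta_j,\dots,\zeta_j)$ for some $\zeta_j\in\kappa$, with $\zeta_0\neq0$. By Lemma~\ref{lem:witt}(a), for every $b\in\cW_n$,
\[\Psi(b)^{p^m}=\Phi\big((\overline{tb_0})^s\big),\qquad\text{where }\ \Phi(Y)=\sum_{j=0}^m(\zeta_jY)^{p^{m-j}}.\]
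But $\Psi$ vanishes at $a$, and also at $b^{(1)},\dots,b^{(m)}$ since $\theta(L)\subseteq R$. So the additive polynomial $\Phi$, of degree $p^m$, has $m+1$ zeros which are linearly independent over $\F_p$. This is impossible.
\end{proof}

Fix $a_{n-1}$ as in Claim~\ref{claim:lower}, and $i_0$ with $v(\partial_{i_0}g)=v(g)$. Put $\eta=\tau_s(z)-z$, so that $\eta^p-\eta=\tau_s(g)-g$. The linear part of $\eta$ is $-\sum_i(\partial_ig)c_iZ_i$.

\begin{Claim}
One has $\eta\in\cO[[Z]]$.
\end{Claim}
\begin{proof}
Otherwise $v(\eta)=-\mu$ with $\mu>0$, and $\mu$ is finite by Lemma~\ref{lem:witt}(b). Then $v(\tau_s(g)-g)=-p\mu$. The linear part of $\eta$ gives $v(\partial_ig)+\eps_i\geq-\mu$ for all $i$. Taking $i=i_0$ yields $v(g)\geq-\mu-\eps_1$. Now apply Lemma~\ref{lem:taylor} to an index $\gamma\neq0$. If $p\nmid\gamma_i$ for some $i$, then
\[v(g_\gamma c^\gamma)\geq v(\partial_ig)+\eps_i\geq-\mu.\]
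If $p$ divides all the $\gamma_i$, then
\[v(g_\gamma c^\gamma)\geq v(g)+p\,\eps_d\geq-\mu.\]
Hence $-p\mu\geq-\mu$, a contradiction.
\end{proof}

The two claims give $-\eps_1\geq v(g)=v(\partial_{i_0}g)\geq-\eps_{i_0}$. So $\eps_{i_0}=\eps_1$, and after renumbering $i_0=1$. Then $v(g)=-\eps_1$, and the coefficient of $Z_1$ in $\eta$ is a unit. Thus $Z_2,\dots,Z_d,\eta$ are coordinates. Moreover $(g,w_2,\dots,w_d)$ is a frame of $L$, and $\tilde z^p=\tilde g$. Since $L'=L(z)$ has degree at most $p$ over $L$, it follows that $\tilde L'=\tilde L(\tilde g^{1/p})$ has degree $p$ over $\tilde L$, and that $(w_2,\dots,w_d,z)$ is a frame of $L'$. Finally $\tau_s(z)=z(1+z^{-1}\eta)$, and $v(z^{-1})=\eps_1/p\leq\eps_d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
Increasing $n_1$ by less than $d$, and truncating $a^{(1)}$ at the end, we may assume $d\mid\Lambda$. We choose first all the components $a^{(i)}_0$, then all the components $a^{(i)}_1$, and so on. Let $s_j$ be the degree of the form chosen at the $j$-th step, so that $1=s_1\leq\dots\leq s_\Lambda$. Let $K=L_0\subseteq L_1\subseteq\dots\subseteq L_\Lambda$ be the fields generated by the corresponding components of the roots.

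At the $j$-th step we apply Lemma~\ref{lem:step} to $L_{j-1}$ at level $s=s_j$. Here $m$ is the number of earlier steps at that level, and the $b^{(i)}$ are the Witt vectors obtained at those steps. We check the hypotheses inductively.
\begin{enumerate}
\item The inequality $\eps_1\leq p\,\eps_d$ holds for $K$. It is preserved by a step, and by raising the level.
\item Before the first step at level $s$, all radii exceed $s/p$. Indeed they equal $1$ if $s=1$, and otherwise they exceed $s-s/p$. A step divides the least radius by at most $p$. So $\eps_1>s/p^{m+1}$.
\item The forms $a^{(1)}_0,\dots,a^{(r)}_0$ are linearly independent over $\F_p$, since $[L_r:K]=p^r$.
\end{enumerate}
We obtain $[L_j:K]=p^j$ for all $j$. Define
\[\phi_j=0\quad(j\leq0),\qquad\phi_j=(1-1/p)s_j+\phi_{j-d}/p\quad(1\leq j\leq\Lambda).\]
By Lemma~\ref{lem:step} and induction, $L_j$ has radii $s-\phi_{j-d+1},\dots,s-\phi_j$ at every level $s\geq s_j$, where $s_0=1$. We have $\phi_1>\phi_0$, and $\phi_{j+1}-\phi_j\geq(\phi_{j+1-d}-\phi_{j-d})/p$ for $1\leq j<\Lambda$. Therefore $\phi_{j+1}>\phi_j$ whenever $d\mid j$ and $0\leq j<\Lambda$.

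Fix such a $j$, let $g\in L_j^\times$ and put $s=s_\Lambda$. Lemma~\ref{lem:taylor} for $L_j$ gives
\[v(\tau_s(g)-g)\geq v(g)+s-\phi_j.\]
All radii of $L_{j+d}$ are at most $s-\phi_{j+1}<s-\phi_j$. So Lemma~\ref{lem:taylor} for $L_{j+d}$ shows that $v(\partial_ig)>v(g)$ for all derivations $\partial_i$ of the frame of $L_{j+d}$. Hence $\tilde L_j\subseteq\tilde L_{j+d}^p$. Both fields have index $p^d$ in $\tilde L_{j+d}$, so they are equal. It follows that
\[\tilde L_\Lambda^{\,p^{\Lambda/d}}=\tilde K.\]
An initial form which lies in $\tilde K$ is the initial form of an element of $K$. Applying this to the $p^{\Lambda/d}$-th powers of the units of $L_\Lambda$, we see that the residue extension is purely inseparable. Applying it to the $p^{\Lambda/d}$-th power of a uniformizer gives $e\leq p^{\Lambda/d}$.
\end{proof}

\section{Global arguments}\label{sec:global}
We return to the notation of the introduction, and write $K_v$ for the completion of $k(X)$ at $v$. The numbers $f$ and $q$ are those of the extension of $K_v$ cut out by $\rho$.

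\begin{Lemma}\label{lem:hu}
If $\rho$ has ramification bounded by $N$ along $v$, then $\Sw(\rho|_{G_{K_v}})\leq N$.
\end{Lemma}
\begin{proof}
Choose a smooth open neighbourhood $X'\subseteq\bar X$ of the generic point of $D_0$, such that $D'=X'\setminus X$ is smooth and irreducible. By \cite[Thm.~1.7]{Hu19}, proved earlier in rank one in \cite{Bar17},
\[\Sw(\rho|_{G_{K_v}})=\sup_{(\varphi,x)}\frac{\Sw_x(\varphi^*\rho)}{{\rm mult}_x(\varphi^*D')}.\]
Here $\varphi$ runs through the normalizations of the integral curves in $X'$ not contained in $D'$, and $x$ through the points above $D'$. Each $\varphi$ extends to a morphism from a smooth projective curve to $\bar X$, and $\Delta|_{X'}\leq ND'$. So every quotient is at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Put $\Lambda=\Lambda(r,N)$. Lemma~\ref{lem:hu} and Corollary~\ref{cor:abelian} give $fq\leq p^\Lambda$. The bound follows from \eqref{eq:fq}, since $f$ is a power of $p$.

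Conversely, choose $s_1,\dots,s_r$ attaining the maximum $\Lambda$, and put $n_i=\lambda(s_i)$. Apply Proposition~\ref{prop:extremal} to the non-zero $n_i$. The vectors $a^{(i)}$ define characters $\chi_i:\pi_1(\A^d)\to\Z/p^{n_i}\hookrightarrow\bar\F_\ell^\times$. If $n_i=0$ we take $\chi_i$ trivial. Let $\varphi:\bar C\to\P^d$ be a curve meeting $\A^d$, and let $\varphi^*H_\infty$ have multiplicity $\mu$ at a point $x$. Then $\varphi^*a^{(i)}_j$ has a pole of order at most $p^j\mu$ at $x$. By (R2),
\[\Sw_x(\varphi^*\chi_i)\leq p^{n_i-1}\mu\leq s_i\mu\qquad(n_i\geq1).\]
So $\bigoplus\chi_i$ has ramification bounded by $NH_\infty$. Along $H_\infty$ it has
\[f=p^\Lambda/e\geq p^{\Lambda-\lceil\Lambda/d\rceil}=p^{\lfloor\Lambda(d-1)/d\rfloor}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:hu}, Proposition~\ref{prop:general} and \eqref{eq:fq}.

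For (b), choose $x_2,\dots,x_d\in k(X)$ of valuation $0$ whose residues are algebraically independent over $k$. As $X$ is affine and $v$ has no centre on $X$, some regular function has negative valuation. Multiply a high power of it by a common denominator of the $x_i$. This gives a regular function $h$ with $e_0:=-v(h)>0$, such that all $hx_i$ are regular. The morphism
\[\psi=(h,hx_2,\dots,hx_d):X\to\A^d\]
satisfies $v(\psi^*g)=-e_0\deg g$ for every polynomial $g$. So it makes $K_v$ a finite extension of the field $K$ of Section~\ref{sec:lower}. Let $f_0$ be the residue degree.

Take any compactification $\bar X_1$ of $X$, and let $\bar X$ be the normalization of the closure of the graph of $\psi$ in $\bar X_1\times\P^d$. The centre of $v$ on $\bar X$ dominates $H_\infty$, so it is a divisor. The pull-back of $H_\infty$ to $\bar X$ is supported in the boundary, and has multiplicity $e_0$ along this divisor.

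Put $c=1/(pe_0f_0)$. If $N<e_0r$, the trivial representation satisfies (b). Otherwise let $s=\lfloor N/(e_0r)\rfloor$, so that $p^{\lambda(s)}>N/(e_0r)$ and $\Lambda(r,rs)\geq r\lambda(s)$. Theorem~\ref{thm:abelian} gives a representation $\rho_0$ of $\pi_1(\A^d)$ of rank $r$, with ramification bounded by $rsH_\infty$, and with fierce ramification index at least
\[p^{-1}\big(N/(e_0r)\big)^{r(d-1)/d}.\]
Then $\rho=\psi^*\rho_0$ has ramification bounded by $e_0rs\leq N$ along $v$. If $\rho_0$ cuts out $L/K$, then $\rho$ cuts out $LK_v/K_v$. Inseparable degrees are multiplicative in towers, so the index of $\rho$ is at least that of $\rho_0$ divided by $f_0$. This proves (b).
\end{proof}

\section{Some comments}
Since $q\leq f$, Theorem~\ref{thm:main} also gives $q\leq(81\,pN)^{r/2}$, whatever the dimension. The exponent $r/2$ is sharp already on surfaces, where $q=f$.

If $N$ is fixed, the bound of Theorem~\ref{thm:abelian} stays bounded as $r$ grows. For non-abelian inertia, the exponential growth in $r$ allowed by Theorem~\ref{thm:main} does occur. Let $m$ be prime to $p$, and let $o$ be the order of $p$ modulo $m$. On $\mathbb G_m$, take the rank one local system given by the Witt vector $[x]=(x,0,\dots,0)$ of length $n$, and let $\mathcal F$ be its direct image under $x\mapsto u=x^m$. It is tame at $0$ and has Swan conductor $p^{n-1}$ at $\infty$. Wild inertia at $\infty$ acts by the characters of the vectors $[\zeta x]$ with $\zeta^m=1$. These generate a group isomorphic to $W_n(\F_{p^o})$. So in the extension of $k((1/u))$ cut out by $\mathcal F$, the initial form of $u$ is a $p^{no}$-th power.

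For $d\geq2$, consider $u_1^*\mathcal F\oplus u_2^*\mathcal F$ on $\mathbb G_m^d\subseteq\P^d$. It has rank $2m$ and ramification bounded by $2p^{n-1}H_\infty$. The residue of $u_2/u_1$ becomes a $p^{no}$-th power in the associated cover, so $f\geq p^{no}$. If $m$ runs through the powers of a fixed prime, then $o/m$ is bounded away from $0$. We may add trivial summands to reach any given rank. Combined with Theorem~\ref{thm:main}(a), this shows that the largest index along $H_\infty$ satisfies
\[\log f\asymp r\log N\qquad\text{for all }r,N,d\geq2,\]
with implied constants depending only on $p$.

This leaves the question of the best constant. The proof of Theorem~\ref{thm:abelian} shows that $fq\leq pN$ in rank one, with equality on surfaces for suitable characters when $N$ is an odd power of $p$. In higher rank, what is the least number which can replace $81$ in Theorem~\ref{thm:main}?

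\end{document}
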